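\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\mov}{\mathsf{MoV}}

\title{Dethroning $k$-Kings Is Hard: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An alternative in a tournament is a $k$-king if it reaches all other
alternatives in at most $k$ steps. Its \emph{margin of victory (MoV)} is the
smallest number of edge reversals that deprive it of this status. Brill,
Schmidt-Kraepelin, and Suksompong showed that computing this number is NP-hard
for each constant $k\ge4$, and also for $k\ge n^{1-\epsilon}$, where $n$ is the
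number of alternatives. We give a short proof of their theorem that assumes only
the NP-hardness of vertex cover. A single construction, valid for all $k\ge4$,
turns a graph with $N$ vertices and vertex cover number $\tau$ into a $k$-king
whose MoV is exactly $N+\tau$. The upper bound is certified by assigning a level
to each alternative, and the lower bound follows by inspecting three paths.
\end{abstract}

\section{Introduction}

When the winners of a competition or an election are chosen on the basis of
pairwise comparisons, it is natural to ask how many of the comparisons would have
to go the other way for a given winner to lose. \citet{BSS20} turned this question
into a refinement of tournament solutions, the \emph{margin of victory (MoV)},
and classified the complexity of computing it for a number of solutions.

Their most involved result concerns \emph{$k$-kings}, the alternatives from which
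every alternative can be reached in at most $k$ steps. The MoV of a $k$-king can
be computed in polynomial time for $k\le3$ and for $k=n-1$, where $n$ is the
number of alternatives, but the problem is NP-hard for every constant $k\ge4$.
A hardness proof has to overcome three obstacles. A tournament is dense and has a
great many short paths; reversing an edge creates paths as well as destroying
them; and the king may be cut off from any alternative, not just from the one
that the reduction has in mind.

In this paper, we show that two small ideas remove these obstacles. The first two
are settled together by a \emph{level function}: to see that all paths from the
king to a target are long, it suffices to check that no single edge climbs more
than one level. The third is settled by providing so many parallel paths that a
small set of reversals leaves one of them untouched.

\subsection{Our Results}

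We reprove Theorem~6 of \citet{BSS20} in full, including the statement for
non-constant $k$ (Theorem~\ref{thm:main}). The only result that we take from the
literature is the NP-hardness of computing the size of a minimum vertex cover
\citep{Karp72}. Table~\ref{tab:compare} compares the two proofs.

The original proof relies on an equivalence between minimum reversal sets and
minimum length-bounded cuts (Lemma~4 of \citealp{BSS20}). Ours does not. Since
that equivalence also underlies the polynomial-time cases, we show afterwards that
it follows from level functions in a few lines (Corollary~\ref{cor:cuts}).

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
 & \citet{BSS20} & This paper\\
\midrule
Construction & one for $k=4$, extended for $k>4$ & one for all $k\ge4$\\
Number of alternatives & $\Theta(kN^2)$ & $\Theta(kN)$\\
Reversals versus deletions & equivalence lemma & not needed\\
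From cover to reversal set & distance tables, list of all short paths
  & one level function\\
From reversal set to cover & two rounds of edge exchanges
  & three paths and a count\\
\bottomrule
\end{tabular}
\caption{The two reductions from vertex cover, for a graph with $N$ vertices.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

Background on tournament solutions is provided by \citet{Laslier97} and
\citet{BBH16}. The work that introduced the MoV for these solutions also has a
journal version \citep{BSS22}; our comparisons and result numbers refer to the
arXiv version of \citet{BSS20}. Structural properties of the MoV were studied by
\citet{BSS21}, and \citet{DP23} extended the notion to weighted tournament
solutions.

The corresponding problem for edge deletions in general graphs asks for a minimum
\emph{length-bounded cut}, a smallest set of edges that meets all $s$-$t$-paths
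of length at most $k$. This problem is NP-hard \citep{BKS95}. \citet{Baier10}
proved hardness, even of approximation, already for $k=4$, whereas the case
$k\le3$ is tractable \citep{MM10}. The reduction of \citet{BSS20} adapts that of
\citet{Baier10}, and ours retains the idea at the heart of both: each vertex of
the given graph is represented by a path that must be cut either once in the
middle or once on each side.

Level functions are not new either. \citet{Kolman17}, for example, describes
length-bounded cuts in undirected graphs by integer labels on the vertices, with
a charge for each edge whose labels differ by more than one. We use the fact that
such labels certify reversals just as well as deletions.

\section{Preliminaries}

A \emph{tournament} $T$ consists of a set $V(T)$ of $n$ \emph{alternatives} and a
set $E(T)$ of directed edges, one for each pair of distinct alternatives. If
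$(z,z')\in E(T)$, we write $z\succ z'$ and say that $z$ \emph{dominates} $z'$.
For sets, $X\succ Y$ means that each member of $X$ dominates each member of $Y$.
Paths are directed, and the length of a path is its number of edges. An
alternative is a \emph{$k$-king} if it has a path of length at most $k$ to every
other alternative.

A \emph{vertex cover} of an undirected simple graph $G$ is a set of vertices that
meets every edge of $G$. We write $\tau(G)$ for the smallest size of such a set.

\section{Margin of Victory and Level Functions}

For $R\subseteq E(T)$, let $T^R$ be the tournament obtained by reversing the
edges in $R$. We follow the terminology of \citet{BSS20}.

\begin{definition}
Let $x$ be a $k$-king of $T$. A set $R\subseteq E(T)$ is a \emph{destructive
reversal set (DRS)} for $x$ if $x$ is not a $k$-king of $T^R$. In the unweighted
setting, the \emph{margin of victory} $\mov_k(x,T)$ is the minimum size of a DRS
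for $x$.
\end{definition}

A \emph{level function} for $x$ is a map $\lambda\colon V(T)\to\{0,\dots,k+1\}$
such that $\lambda(x)=0$ and some alternative has level $k+1$. An edge $(z,z')$
is a \emph{shortcut} if $\lambda(z')\ge\lambda(z)+2$.

\begin{lemma}\label{lem:levels}
Let $x$ be a $k$-king of $T$. The shortcuts of any level function for $x$ form a
DRS for $x$.
\end{lemma}

\begin{proof}
Once the shortcuts are reversed, they lead to lower levels. Every edge then
raises the level by at most one, so $x$ cannot reach level $k+1$ in $k$ steps.
\end{proof}

\section{Computing the MoV for $k$-Kings}

\subsection{Hardness}

\begin{theorem}[\citealp{BSS20}]\label{thm:main}
In the unweighted setting, it is NP-hard to compute the MoV of a $k$-king for each
constant $k\ge4$. For each constant $\epsilon>0$, it is also NP-hard to do so on
instances with non-constant $k\ge n^{1-\epsilon}$.
\end{theorem}

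\begin{proof}
Let $k\ge4$, and let $G$ be a graph with vertices $1,\dots,N$, where $N\ge1$. We
build a tournament $T$, determine the MoV of one of its $k$-kings, and finally
choose $k$.

\paragraph{Construction.}
Take two alternatives $x,y$ and \emph{layers}
\[
L_0=\{x\},\qquad L_i=\{p_i^1,\dots,p_i^{4N+1}\}\quad(1\le i\le k),\qquad
L_{k+1}=\{y\}.
\]
We call $(x,p_1^j,\dots,p_k^j,y)$ the $j$th \emph{lane}, and set $p_{k+1}^j=y$
for all $j$. For each vertex $v$ of $G$, add three alternatives $a_v,b_v,c_v$,
and collect these in sets $A$, $B$, and $C$, respectively. Arrange the resulting
\emph{blocks} from left to right in the order
\[
L_0,\ L_1,\ A,\ L_2,\ B,\ L_3,\ C,\ L_4,\ L_5,\ \dots,\ L_{k+1}.
\]
The following edges point from left to right (see Figure~\ref{fig:T}):
\begin{itemize}
\item[(E1)] $L_i\succ L_{i+1}$ for $0\le i\le k$, as well as $L_1\succ A$ and
  $L_3\succ C\succ L_4$;
\item[(E2)] $x\succ a_v\succ c_v\succ p_5^v$ for each vertex $v$;
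\item[(E3)] $b_v\succ c_v$ for each vertex $v$, and $a_u\succ b_v$ for each
  neighbor $u$ of $v$.
\end{itemize}
All remaining edges between blocks point from right to left. Edges within a block
are arbitrary. For each vertex $v$, the tournament contains the path
\[
P_v=(x,a_v,c_v,p_5^v,\dots,p_{k+1}^v)
\]
from $x$ to $y$, which has length $k-1$. For $k=4$, this is just $(x,a_v,c_v,y)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  layer/.style={draw,rounded corners,fill=black!10,minimum size=8mm},
  alt/.style={draw,circle,inner sep=0pt,minimum size=7mm}]
\node[alt] (x) at (0,0) {$x$};
\node[layer] (L1) at (2.2,0) {$L_1$};
\node[layer] (L2) at (4.4,0) {$L_2$};
\node[layer] (L3) at (6.6,0) {$L_3$};
\node[layer] (L4) at (8.8,0) {$L_4$};
\node[alt] (y) at (11,0) {$y$};
\node[alt] (a) at (3.3,-1.6) {$a_v$};
\node[alt] (c) at (7.7,-1.6) {$c_v$};
\node[alt] (au) at (3.3,-2.8) {$a_u$};
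\node[alt] (b) at (5.5,-2.8) {$b_v$};
\foreach \s/\t in {x/L1,L1/L2,L2/L3,L3/L4,L4/y,L1/a,L3/c,c/L4}
  \draw[->,line width=1.6pt,black!45] (\s) -- (\t);
\foreach \s/\t in {x/a,a/c,c/y,x/au}
  \draw[->,thick] (\s) -- (\t);
\foreach \s/\t in {au/b,b/c}
  \draw[->,thick,dashed] (\s) -- (\t);
\end{tikzpicture}
\caption{Part of the tournament $T$ for $k=4$ and adjacent vertices $u,v$. Gray
arrows come from (E1), solid black arrows from (E2), and dashed arrows from (E3).}
\label{fig:T}
\end{figure}

The lanes have the following effect. Suppose that $R\subseteq E(T)$ and
$|R|\le2N$. The edges of $R$ have at most $4N$ endpoints, so some lane
$(x,s_1,\dots,s_k,y)$ is \emph{untouched}, meaning that no $s_i$ is an endpoint
of an edge in $R$. In $T^R$, therefore, $x$ reaches $s_i$ in $i$ steps, $s_{i-1}$
dominates $L_i$ for $2\le i\le k$, and $s_3$ dominates $L_1\cup A\cup B\cup C$.
As $k\ge4$, it follows that
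\begin{equation}\label{eq:reach}
\text{in $T^R$, every alternative other than $y$ is within $k$ steps of $x$.}
\end{equation}
Taking $R=\emptyset$ and using $P_1$ to reach $y$, we see that $x$ is a $k$-king
of $T$.

\begin{claim}
$\mov_k(x,T)=N+\tau(G)$.
\end{claim}

\begin{proof}[Proof of Claim]
For the upper bound, let $U$ be a minimum vertex cover of $G$. Give level $i$ to
all of $L_i$, and set
\[
\bigl(\lambda(a_v),\lambda(b_v),\lambda(c_v)\bigr)=
\begin{cases}
(2,2,3)&\text{if } v\in U,\\
(1,3,4)&\text{if } v\notin U.
\end{cases}
\]
The levels in $A$, $B$, and $C$ lie in $\{1,2\}$, $\{2,3\}$, and $\{3,4\}$,
respectively. This alone shows that there is no shortcut within a block, from
right to left, or in (E1). There is none in (E3) either: we always have
$\lambda(c_v)=\lambda(b_v)+1$, and an edge $(a_u,b_v)$ could be a shortcut only
if the neighbors $u$ and $v$ were both outside $U$. In (E2), the levels of
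$x,a_v,c_v,p_5^v$ are $0,2,3,5$ if $v\in U$, which gives two shortcuts, and
$0,1,4,5$ otherwise, which gives one. By Lemma~\ref{lem:levels}, there is a DRS
of size $N+|U|$.

For the lower bound, let $R$ be a minimum DRS. We have just seen that
$|R|\le2N$, so we may fix an untouched lane $(x,s_1,\dots,s_k,y)$. By
\eqref{eq:reach}, the alternative that $x$ fails to reach in $T^R$ within $k$
steps is $y$. Hence $R$ contains an edge of every $x$-$y$-path of length $k$
in~$T$.

Let $F_v$ consist of the edges of $P_v$ and the edges of (E3) incident to $b_v$.
The sets $F_1,\dots,F_N$ are pairwise disjoint. For each $v$, consider the two
paths
\[
(x,s_1,a_v,c_v,p_5^v,\dots,p_{k+1}^v)
\qquad\text{and}\qquad
(x,a_v,c_v,s_4,\dots,s_k,y),
\]
both of length $k$. No edge incident to an $s_i$ lies in $R$. The first path thus
shows that $R$ contains an edge of $P_v$ after $a_v$, and the second that $R$
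contains an edge of $P_v$ before $c_v$. Consequently,
\[
R\cap F_v=\{(a_v,c_v)\}\qquad\text{or}\qquad |R\cap F_v|\ge2.
\]
Let $W$ be the set of vertices $v$ for which the second case holds, so that
$|R|\ge N+|W|$. If two neighbors $u,v$ were both outside $W$, then $R$ would miss
the path
\[
(x,a_u,b_v,c_v,p_5^v,\dots,p_{k+1}^v),
\]
whose $k$ edges lie in $F_u\cup F_v$ and include neither $(a_u,c_u)$ nor
$(a_v,c_v)$. So $W$ is a vertex cover, and $|R|\ge N+\tau(G)$.
\end{proof}

\paragraph{Choice of $k$.}
The tournament has $n=(4N+1)k+3N+2\le7Nk$ alternatives and can be built in time
polynomial in $N$ and $k$. Since computing $\tau(G)$ is NP-hard, the claim proves
the theorem for constant $k$. For the second statement, we may assume that
$\epsilon<1$. Choose $k=(7N)^{\lceil1/\epsilon\rceil}$, which is polynomial in
$N$. Then $n\le7Nk\le k^{1+\epsilon}$, and so
$n^{1-\epsilon}\le k^{1-\epsilon^2}\le k$.
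\end{proof}

\begin{remark}
The value of $k$ can also be prescribed as a function of $n$. Fix $0<\epsilon<1$,
and let $k(n)$ be computable in time polynomial in $n$, with
$4\le k(n)\le\lceil n^{1-\epsilon}\rceil$ for all large $n$. Given a large graph
$G$, set $n=(14N)^{\lceil1/\epsilon\rceil}$ and $k=k(n)$. Then
$7Nk\le14Nn^{1-\epsilon}\le n$, so we can obtain exactly $n$ alternatives by
enlarging $L_2$ with alternatives that lie on no lane. The proof of the claim is
unchanged, and the problem is again NP-hard.
\end{remark}

\paragraph{Comparison to the Reduction of \citet{BSS20}.}
The three edges in (E2) correspond to the edges $\ell_v,m_v,r_v$ of the earlier
reduction, and the optimum $N+\tau(G)$ is the same. We also borrow the convention
that unspecified edges point to the left, and the aim of making every target but
$y$ too expensive. In the earlier reduction, that aim is met by giving each
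vertex of $G$ its own \emph{supernodes}, which are regular tournaments on $2N+1$
alternatives. Here, one set of lanes is shared by all vertices. The lanes also
supply the two detours that each vertex needs and carry the construction from
$k=4$ to larger $k$. The gadgets for the edges of $G$ are replaced by the single
edges $(a_u,b_v)$.

The larger saving is in the analysis. We never have to determine which short
paths $T$ contains, because the level function is checked one edge at a time. Nor
do we have to bring a minimum DRS into a normal form, because a vertex cover can
be read off from it directly.

\subsection{Reversal Sets and Length-Bounded Cuts}

We now recover Lemma~4 of \citet{BSS20}. Suppose that the edges of $T$ carry
positive weights, and that $x$ is a $k$-king for some $k\ge2$. Call
$Z\subseteq E(T)$ a \emph{cut} if some alternative is at distance greater than
$k$ from $x$ in the digraph $T-Z$ obtained by deleting $Z$.

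\begin{corollary}\label{cor:cuts}
Every DRS for $x$ is a cut, and every cut contains a DRS for $x$. Hence the DRSs
of minimum weight are exactly the cuts of minimum weight.
\end{corollary}

\begin{proof}
A DRS $R$ is a cut because $T-R$ is a subgraph of $T^R$. Given a cut $Z$, let
$\lambda(z)$ be the minimum of $k+1$ and the distance from $x$ to $z$ in $T-Z$.
This is a level function whose shortcuts all lie in $Z$, and they form a DRS by
Lemma~\ref{lem:levels}. The two minimum weights therefore agree. As weights are
positive, a cut of minimum weight equals the DRS that it contains.
\end{proof}

\section{Discussion}

We have given a short and self-contained proof that the MoV of a $k$-king is
NP-hard to compute for $k\ge4$. The proof also explains where the number four
comes from: an edge $\{u,v\}$ of the graph is enforced by a path that passes
through the three alternatives $a_u,b_v,c_v$, each of which has a choice between
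two levels, and such a path from $x$ to $y$ has at least four edges.

Our tournaments have more than $4Nk$ alternatives, so the argument does not reach
values of $k$ that are linear in $n$. Since the case $k=n-1$ is tractable, it
would be interesting to determine the complexity of the problem for $k\ge cn$,
where $0<c<1$ is a constant.

\end{document}
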